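\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Supercritical Nodal Solutions on Annuli:\\
A Short Proof by Balancing a Linear Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Khatib, Miyagaki, and Mousavinasr
on nonradial solutions of $-\Delta u=a(|x|)|u|^{p-2}u$ with two nodal
domains on an annulus, where $p$ may be supercritical. The solutions
minimize the energy on the nodal Nehari set of a cone of angularly
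monotone functions. We solve a linear Dirichlet problem and use the
intermediate value theorem to place its solution on that set. One
inequality then shows both that the minimum is attained and that every
minimizer solves the equation. No deformation, degree, or
Poincar\'e--Miranda argument is needed, and invariance of the cone is
proved without regularity theory.
\end{abstract}

\section{Introduction}

This note concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=a(|x|)|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega=\{x\in\R^N:R_-<|x|<R_+\}$, $0<R_-<R_+$, $N\geq4$, and
\begin{equation}\label{eq:a}
a\in C^1([R_-,R_+]),\qquad a>0.
\end{equation}
Khatib, Miyagaki, and Mousavinasr \cite{KMM} recently found nonradial
solutions with exactly two nodal domains for a range of exponents that
extends beyond $2N/(N-2)$. Our purpose is to prove their result, in the
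same generality, by a simpler argument.

For subcritical powers, minimization on the nodal Nehari set goes back to
Castro, Cossio, and Neuberger \cite{CCN}; see also Bartsch and Weth
\cite{BW}. This set is not a differentiable constraint in $H_0^1$, and
minimizers are usually shown to be critical points by a deformation
argument. For supercritical powers, compactness can be regained from
symmetry, as in Hebey and Vaugon \cite{HV}. Boscaggin, Colasuonno, Noris,
and Weth \cite{BCNW} and Cowan and Moameni \cite{CM} found positive
solutions on annuli in cones of angularly monotone functions that are
preserved by a linear Dirichlet problem. The proof in \cite{KMM} joins
these approaches through a two-parameter deformation inside a cone and the
Poincar\'e--Miranda theorem.

We use the setting of \cite{KMM}. Let $N=m+n$ with $m\geq n\geq2$, and let
$G=O(m)\times O(n)$ act on $x=(x',x'')\in\R^m\times\R^n$. Define
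$r=|x|$ and $\theta\in[0,\pi/2]$ by $|x''|=r\sin\theta$. Let $H$ be the
space of $G$-invariant functions in $H_0^1(\Omega)$, and put
\[
Q=\frac{2(m+1)}{m-1},\qquad
\C=\{u\in H:u_\theta\geq0\text{ a.e.}\}.
\]
We write $u^\pm=\max\{\pm u,0\}$ and
\[
(u,v)=\int_\Omega\nabla u\cdot\nabla v,\qquad \|u\|^2=(u,u),\qquad
B(u)=\int_\Omega a|u|^p.
\]
The energy, the nodal Nehari set, and the Hardy constant are
\begin{gather*}
J(u)=\tfrac12\|u\|^2-\tfrac1pB(u),\qquad
\M=\{u\in\C:\|u^\pm\|^2=B(u^\pm)>0\},\\
\beta_\Omega=\inf_{0\neq v\in H_0^1(\Omega)}
\frac{\|v\|^2}{\int_\Omega|x|^{-2}v^2}.
\end{gather*}
Weak solutions and their test functions are taken in
$H_0^1(\Omega)\cap L^p(\Omega)$.

\begin{theorem}[Existence and nonradiality; {\cite[Theorem 1.1]{KMM}}]
\label{thm:main}
Let \eqref{eq:a} hold and let $2<p<Q$. Then $\inf_\M J$ is positive and
is achieved. Each minimizer solves \eqref{eq:problem}, lies in
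$C^{2,\alpha}(\overline\Omega)$ for every $\alpha\in(0,1)$, and has exactly
two nodal domains. No minimizer is radial if
\begin{equation}\label{eq:hardy}
(p-2)\beta_\Omega>2N.
\end{equation}
\end{theorem}

\begin{theorem}[Multiplicity; {\cite[Theorem 1.2]{KMM}}]\label{thm:mult}
Let \eqref{eq:a} hold, let
$\emptyset\neq\mathcal J\subset\{2,\dots,\lfloor N/2\rfloor\}$, and let
\[
2+\frac{2N}{\beta_\Omega}<p<\frac{2(N-j+1)}{N-j-1}
\qquad\text{for all }j\in\mathcal J.
\]
Then for each $j\in\mathcal J$ there is a nonradial, sign-changing,
$O(N-j)\times O(j)$-invariant solution $u_j$ of \eqref{eq:problem} with
exactly two nodal domains, and the pairs $\{\pm u_j\}$ are distinct.
\end{theorem}

The main simplification is Proposition~\ref{prop:key}. Given a weak limit
$u$ of a minimizing sequence, we solve
\[
-\Delta v=a\bigl(\lambda(u^+)^{p-1}-\mu(u^-)^{p-1}\bigr)
\]
and choose $\lambda,\mu>0$ so that $v\in\M$. The energy of $v$ is below
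the infimum unless $v=u$ and $\lambda=\mu=1$. This gives attainment and
the equation together. The balancing of the two coefficients is adapted
from the inverse iteration of Bobkov and Galimov \cite{BG} for higher
eigenvalues of the $p$-Laplacian. It is also related to the observation in
\cite{CCN} that the nodal Nehari set separates positive from negative
functions on the Nehari manifold. Comparison with the solution of a linear
problem is how the equation is recovered for positive solutions in
\cite{CM}.

A second simplification concerns invariance of the cone. In
\cite{BCNW,KMM} the equation is differentiated in $\theta$, which requires
regularity and produces a singular potential. We instead compare two
rotated copies of the solution. This is a finite-difference variant of
known devices: see the reflection inequalities on wedges in Gladiali and
Grossi \cite{GG}, and the rotational derivatives tested between mirrors in
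Le \cite[Section~4]{Le}. The remaining steps are shortened forms of
arguments in \cite{KMM}. In particular, the spherical harmonic used for
nonradiality and the separation of the symmetry classes are taken from
there, and condition \eqref{eq:hardy} appears for positive solutions in
\cite{CM}. No result of these papers is assumed. We use only textbook facts
on Sobolev spaces and the two linear regularity theorems recalled in
Section~\ref{sec:nodal}.

Section~\ref{sec:setting} treats the embedding and the linear problem.
Section~\ref{sec:minimum} contains the balancing argument.
Section~\ref{sec:nodal} deals with regularity and nodal domains, and
Section~\ref{sec:nonradial} completes the proofs of both theorems.

\section{Functional setting and invariance of the cone}\label{sec:setting}

From now on $2<p<Q$. We need two facts: $H$ embeds compactly in $L^p$, and
the linear Dirichlet problem respects the angular order.

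\begin{lemma}\label{lem:embedding}
The space $H$ embeds continuously in $L^Q(\Omega)$ and compactly in
$L^p(\Omega)$.
\end{lemma}

\begin{proof}
Extend $u\in H$ by zero. The annulus is covered by the two sets
\[
\{|x'|<R_+,\ R_-/2<|x''|<R_+\},\qquad
\{|x''|<R_+,\ R_-/2<|x'|<R_+\}.
\]
On the first, $u$ is a function of $(x',|x''|)$, which ranges over a
bounded cylinder in $\R^{m+1}$, and the Jacobian factor $|x''|^{n-1}$ lies
between positive constants. The Sobolev and Rellich theorems in dimension
$m+1$ therefore apply, with critical exponent $Q$. On the second set they
apply in dimension $n+1\leq m+1$.
\end{proof}

The map $u\mapsto u_\theta$ is bounded from $H$ to $L^2(\Omega)$, so $\C$
is a closed convex cone and is weakly closed. If $u\in\C$ and $u^\pm\neq0$,
then $t_+u^+-t_-u^-\in\C$ for all $t_\pm>0$, by the chain rule. Hence
\begin{equation}\label{eq:scaling}
t_+u^+-t_-u^-\in\M\qquad\text{for}\quad
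t_\pm=\bigl(\|u^\pm\|^2/B(u^\pm)\bigr)^{1/(p-2)}.
\end{equation}
Taking $u$ radial shows that $\M\neq\emptyset$. On $\M$ we have
\[
J(u)=\bigl(\tfrac12-\tfrac1p\bigr)B(u)
=\bigl(\tfrac12-\tfrac1p\bigr)\|u\|^2,
\]
so minimizing $J$ on $\M$ is the same as minimizing $B$.

\subsection*{The linear problem}

Let $h\in L^{p/(p-1)}(\Omega)$ be $G$-invariant. By
Lemma~\ref{lem:embedding} and the Riesz theorem, there is a unique
$Kh\in H$ with
\begin{equation}\label{eq:K}
(Kh,\varphi)=\int_\Omega h\varphi
\end{equation}
for all $\varphi\in H$. Neither side changes when $\varphi$ is replaced by
its average over $G$, so \eqref{eq:K} holds for all
$\varphi\in H_0^1(\Omega)\cap L^p(\Omega)$. The operator $K$ is linear, and
testing with $(Kh)^-$ shows that $h\geq0$ implies $Kh\geq0$.

\begin{lemma}[Invariance of the cone]\label{lem:cone}
Let $u\in\C$, and let $f:\R\to\R$ be nondecreasing with
$|f(t)|\leq C|t|^{p-1}$. Then $K(af(u))\in\C$.
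\end{lemma}

\begin{proof}
Let $T_\gamma$ be the rotation by the angle $\gamma$ in the
$(x_1,x_N)$-plane, and set
\[
\delta_\gamma w=w\circ T_\gamma-w\circ T_{-\gamma},\qquad
\Omega_+=\{x\in\Omega:x_1>0,\ x_N>0\}.
\]
Fix $0<\gamma<\pi/2$. For $x\in\Omega_+$, the points $T_{\pm\gamma}x$ have
the same norm, and
\[
|(T_\gamma x)''|^2-|(T_{-\gamma}x)''|^2=2x_1x_N\sin2\gamma>0.
\]
Thus $T_\gamma x$ has the larger angle $\theta$. For almost every $r$, the
function $h=af(u)$ is nondecreasing in $\theta$. Therefore
$\delta_\gamma h\geq0$ a.e.\ in $\Omega_+$.

Put $v=Kh$ and $w=\delta_\gamma v\in H_0^1(\Omega)\cap L^p(\Omega)$. By
rotation invariance, $-\Delta w=\delta_\gamma h$ weakly. The reflections
$x_1\mapsto-x_1$ and $x_N\mapsto-x_N$ preserve $v$ and conjugate $T_\gamma$
to $T_{-\gamma}$, so $w$ is odd in $x_1$ and in $x_N$. Its trace on both
mirrors is then zero, and
$\zeta=w^-\mathbf1_{\Omega_+}\in H_0^1(\Omega)\cap L^p(\Omega)$. Testing
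with $\zeta$ gives
\[
-\|\zeta\|^2=\int_{\Omega_+}(\delta_\gamma h)\,\zeta\geq0,
\]
so $\delta_\gamma v\geq0$ in $\Omega_+$. As $\gamma\downarrow0$, in the
sense of distributions,
\[
\frac{\delta_\gamma v}{2\gamma}\longrightarrow
x_1\partial_Nv-x_N\partial_1v=\frac{x_1x_N}{|x'|\,|x''|}\,v_\theta.
\]
Hence $v_\theta\geq0$ a.e.\ in $\Omega_+$, and by symmetry in $\Omega$.
\end{proof}

\section{Attainment of the nodal level and the weak equation}
\label{sec:minimum}

Weak limits of elements of $\M$ satisfy the Nehari identities only as
inequalities, so we state the main step for such functions. Define
\[
\eta(w)=\frac{B(w)}{\|w\|^2}\quad(0\neq w\in H),\qquad\eta(0)=0.
\]
By Lemma~\ref{lem:embedding},
\begin{equation}\label{eq:eta}
\eta(w)\leq C\|w\|^{p-2}.
\end{equation}
Since $p>2$, it follows that $\eta$ is continuous on all of $H$. It is
positively homogeneous of degree $p-2$, and $v\in\C$ belongs to $\M$
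exactly when $\eta(v^+)=\eta(v^-)=1$.

\begin{proposition}[Balancing]\label{prop:key}
Let $u\in\C$ satisfy $u^\pm\neq0$ and $\|u^\pm\|^2\leq B(u^\pm)$. Then
either $B(v)<B(u)$ for some $v\in\M$, or $u\in\M$ and $u$ is a weak
solution of \eqref{eq:problem}.
\end{proposition}

\begin{proof}
Put $V=a|u|^{p-2}$. For $\lambda,\mu\geq0$, not both zero, let
\[
z=\lambda u^+-\mu u^-,\qquad
v=K(Vz)=\lambda K(Vu^+)-\mu K(Vu^-).
\]
We have $Vz=af(u)$ with the nondecreasing function
$f(t)=\lambda(t^+)^{p-1}-\mu(t^-)^{p-1}$, so $v\in\C$ by
Lemma~\ref{lem:cone}. The hypothesis on $u$, and \eqref{eq:K} tested with
$z$ and with $v$, give
\begin{equation}\label{eq:three}
\|z\|^2\leq\int_\Omega Vz^2,\qquad
(v,z)=\int_\Omega Vz^2>0,\qquad
\|v\|^2=\int_\Omega Vzv.
\end{equation}
In particular, $v\neq0$.

We first choose $\lambda$ and $\mu$. The maps $w\mapsto w^\pm$ are
continuous on $H$, so $\eta(v^+)-\eta(v^-)$ is continuous along the segment
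$\lambda+\mu=1$. It is positive at $(1,0)$, where $v\geq0$, and negative at
$(0,1)$, where $v\leq0$. At some point of the segment we therefore have
$\eta(v^+)=\eta(v^-)$, and this value is positive because $v\neq0$.
Multiplying $(\lambda,\mu)$ by a positive constant makes it equal to one.
Then $v\in\M$, and in particular $\|v\|^2=B(v)$.

Now \eqref{eq:three} and $2zv\leq z^2+v^2$ yield
\[
\|v-z\|^2\leq\|v\|^2-\int_\Omega Vz^2
=\int_\Omega V(2zv-z^2)-\|v\|^2
\leq\int_\Omega Vv^2-B(v).
\]
By Young's inequality, $|u|^{p-2}v^2\leq(1-\frac2p)|u|^p+\frac2p|v|^p$,
with equality only where $|v|=|u|$. Consequently
\[
\|v-z\|^2\leq\Bigl(1-\frac2p\Bigr)\bigl(B(u)-B(v)\bigr).
\]
If $B(v)\geq B(u)$, both sides vanish and Young's inequality is an equality
almost everywhere. Thus $v=z$ and $|v|=|u|$, which forces $\lambda=\mu=1$.
Hence $u=v\in\M$ and $u=K(a|u|^{p-2}u)$.
\end{proof}

\begin{theorem}[Minimizers exist and are solutions]\label{thm:existence}
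The infimum of $J$ on $\M$ is positive and achieved, and each minimizer is
a weak solution of \eqref{eq:problem}.
\end{theorem}

\begin{proof}
By \eqref{eq:eta}, there is $d>0$ such that $B(w^\pm)=\|w^\pm\|^2\geq d$
for all $w\in\M$. So the infimum is positive. A minimizing sequence $(u_j)$
is bounded in $H$, and along a subsequence it converges to some $u\in\C$,
weakly in $H$ and strongly in $L^p$. Then $u_j^\pm\to u^\pm$ strongly in
$L^p$ and, being bounded in $H$, also weakly in $H$. Therefore
\[
B(u^\pm)\geq d,\qquad\|u^\pm\|^2\leq B(u^\pm),\qquad B(u)=\inf_\M B.
\]
The first alternative of Proposition~\ref{prop:key} is impossible, so
$u\in\M$ is a minimizer and a weak solution. The same proposition applies
to every other minimizer.
\end{proof}

\section{Regularity and nodal domains}\label{sec:nodal}

We recall two results on the problem $-\Delta v=h$ in $\Omega$, $v=0$ on
$\partial\Omega$. If $h\in L^q(\Omega)$ with $2\leq q<\infty$, its
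$H_0^1$ solution lies in $W^{2,q}(\Omega)$. If
$h\in C^{0,\alpha}(\overline\Omega)$ with $0<\alpha<1$, it lies in
$C^{2,\alpha}(\overline\Omega)$. See \cite[Theorems~9.15 and~6.14]{GT}.
To apply them we use the classical truncated test functions of Moser and
Brezis--Kato, as in \cite{BK}. Only finite exponents are needed, so no
constants have to be tracked.

\begin{proposition}\label{prop:regularity}
A weak solution $u\in H$ of \eqref{eq:problem} lies in
$C^{2,\alpha}(\overline\Omega)$ for every $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
Suppose that $u\in L^{p+2s}$ for some $s\geq0$; this is true for $s=0$.
For $L>0$, the functions $w=u\min\{|u|,L\}^s$ and
$\varphi=u\min\{|u|,L\}^{2s}$ belong to $H$ and satisfy
$|\nabla w|^2\leq(1+s)^2\,\nabla u\cdot\nabla\varphi$. By
Lemma~\ref{lem:embedding} and the equation,
\[
\|w\|_{L^Q}^2\leq C_s(u,\varphi)\leq C_s\int_\Omega a|u|^{p+2s}.
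\]
Letting $L\to\infty$ gives $u\in L^{Q(1+s)}$. Since
$Q(1+s)\geq(p+2s)+(Q-p)$, each repetition raises the exponent by at least
$Q-p$. Hence $u$ lies in every $L^q$, and so in every $W^{2,q}$, with
$q<\infty$. It follows that $u$, and with it $a|u|^{p-2}u$, belongs to
$C^1(\overline\Omega)$. The Schauder theorem finishes the proof.
\end{proof}

The nodal domains are counted by the usual restriction argument of
\cite{CCN,BW}.

\begin{proposition}[Two nodal domains]\label{prop:two}
Each minimizer $u$ of $J$ on $\M$ has exactly two nodal domains.
\end{proposition}

\begin{proof}
Let $D$ be the union of one component of $\{u>0\}$ and one of $\{u<0\}$,
and set $w=u\mathbf1_D$. The zero extension of $u$ is Lipschitz and
vanishes on $\partial D$. Thus $w$ is Lipschitz, $w\in H_0^1(\Omega)$, and
$\nabla w=\mathbf1_D\nabla u$ a.e. The $G$-orbits are connected because
$m,n\geq2$, so $D$ is $G$-invariant. Hence $w\in H$ and
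$w_\theta=\mathbf1_Du_\theta\geq0$. Testing the equation with $w^\pm$ gives
$\|w^\pm\|^2=B(w^\pm)$, so $w\in\M$. A third nodal domain would make
$B(w)<B(u)$, which is impossible.
\end{proof}

\section{Nonradiality and multiplicity}\label{sec:nonradial}

To exclude a radial minimizer, it is enough to perturb its positive part.

\begin{proposition}\label{prop:nonradial}
If $J$ has a radial minimizer $u$ on $\M$, then $(p-2)\beta_\Omega\leq2N$.
\end{proposition}

\begin{proof}
The function $\sin^2\theta-n/N$ increases with $\theta$, and on the unit
sphere it agrees with the harmonic polynomial $|x''|^2-\frac nN|x|^2$. So
it has a positive multiple $Y$ for which the spherical means of $Y$, $Y^2$,
and $|\nabla_{\mathbb S^{N-1}}Y|^2$ are $0$, $1$, and $2N$.

For small $\varepsilon>0$, let $w=u^+(1+\varepsilon Y)$. Since $u$ is
radial, $w-u^-\in\C$. By \eqref{eq:scaling}, $tw-u^-\in\M$ for some $t>0$,
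and
\[
\|tw\|^2=S(w)^{p/(p-2)},\qquad\text{where}\quad
S(w):=\frac{\|w\|^2}{B(w)^{2/p}}.
\]
Also $\|u^+\|^2=S(u^+)^{p/(p-2)}$, so minimality gives $S(w)\geq S(u^+)$.
Integration in polar coordinates and Taylor's formula give
\begin{align*}
\|w\|^2&=(1+\varepsilon^2)\|u^+\|^2
+2N\varepsilon^2\int_\Omega\frac{(u^+)^2}{|x|^2}
\leq\Bigl[1+\Bigl(1+\frac{2N}{\beta_\Omega}\Bigr)\varepsilon^2\Bigr]
\|u^+\|^2,\\
B(w)^{2/p}&=\bigl[1+(p-1)\varepsilon^2+o(\varepsilon^2)\bigr]B(u^+)^{2/p}.
\end{align*}
Letting $\varepsilon\downarrow0$, we obtain $p-1\leq1+2N/\beta_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:existence} with
Propositions~\ref{prop:regularity}, \ref{prop:two},
and~\ref{prop:nonradial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $u_j$ be a minimizer given by Theorem~\ref{thm:main} for
$G_j=O(N-j)\times O(j)$. Suppose that $u_j=\pm u_k$ with $j<k$, so that
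$u_j$ is invariant under both groups. An element of $G_k$ moves any given
$x$ into the span of $e_1$ and $e_{N-k+1}$. This span lies in
$\R^{N-j}\times\{0\}$, so an element of $G_j$ then moves the point to
$|x|e_1$. Thus $u_j$ is radial, a contradiction.
\end{proof}

\begin{remark}[Thin annuli and a weaker condition]
Let $\ell=\log(R_+/R_-)$. On each ray, the substitution
$v=r^{-(N-2)/2}g(\log r)$ turns $\int v_r^2r^{N-1}\,dr$ into
$\int\bigl(g'^2+\frac{(N-2)^2}4g^2\bigr)$ and $\int v^2r^{N-3}\,dr$ into
$\int g^2$. This gives the classical formula
\[
\beta_\Omega=\frac{(N-2)^2}4+\frac{\pi^2}{\ell^2},
\]
so \eqref{eq:hardy} holds for any fixed $p>2$ once $R_+/R_-$ is close to
one. The proof of Proposition~\ref{prop:nonradial} applies Hardy's
inequality only to $u^+$, and it works equally for $u^-$ with the factor
$1-\varepsilon Y$. The two nodal domains of a radial minimizer are disjoint
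annuli, and one of them has logarithmic width at most $\ell/2$. Hence
Theorems~\ref{thm:main} and~\ref{thm:mult} remain true with $\beta_\Omega$
replaced by the larger number $(N-2)^2/4+4\pi^2/\ell^2$.
\end{remark}

\end{document}
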